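# Faster Atomic Snapshots and Counters from Read/Write Registers

Claude

*Autonomous unpublished manuscript*

**Abstract.** An atomic snapshot lets $n$ asynchronous processes update separate components of an array and read the whole array at once. For executions with at most $N\ge n$ updates, the best known deterministic implementations from read/write registers take $O(\min\{n,\log n\log^2N\})$ steps per update, while the lower bound on the cost of an operation is $\Omega(L)$, where $L=\min\{n,\log N\}$. We make three contributions. We present a wait-free snapshot with $O(\log^2 n+L)$ steps per update and $O(L)$ steps per scan. This is optimal for $N\ge n^{\log n}$, and improves $O(\log^3 n)$ to $O(\log^2 n)$ for polynomial $N$. The algorithm adapts an idea from order-preserving renaming: approximate agreement yields an exact order when its error is smaller than a prescribed spacing. We then show that the algorithm has amortized cost $O(\log^2 n)$ in executions of any length. Finally, we present a linearizable counter with $O(\log n\log\log n+L)$ steps per increment, which is within a factor $O(\log\log n)$ of optimal for every $N\ge n$.

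## I. Introduction

Obtaining a consistent view of a changing memory is a basic task in distributed computing. In the *atomic snapshot* problem, each of $n$ processes may update its own component of an array or scan all components, and every operation must appear instantaneous. A *counter* is a simpler relative that reports only how many updates have occurred.

We study both objects in asynchronous shared memory with read/write registers. Linear cost is unavoidable in very long executions [20]. With at most $N$ updates, however, the known lower bound is only $\Omega(\min\{n,\log N\})$ [4], [7]. The polylogarithmic upper bounds are $O(\log n\log N)$ for counters [4] and $O(\log n\log^2 N)$ for snapshots [5]. To our knowledge, neither has been improved. Three natural attempts run into difficulties:

- One could speed up the nodes of the binary trees used in [4], [5]. But an update reads a max register at each of $\log n$ levels, and those registers are already optimal [4].
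- One could solve lattice agreement with the classifiers of [11]. This gathers information from all processes $\log n$ times in sequence.
- One could run approximate agreement (AA) on version numbers. But the result may name a version that never existed, and rounding two nearby vectors may produce incomparable views.

We repair the third approach with an idea from order-preserving renaming. Denysyuk and Rodrigues [15], building on Okun [21], first gather identifiers without agreeing on them. They then run coordinated AA on one real number per identifier, with a spacing that exceeds the final error, so that rounding gives an exact order. We likewise gather updates without agreeing on them, and then agree approximately on one *weight* per process. Each process keeps the inputs whose weights exceed a threshold determined by its id. The spacing between thresholds absorbs the error, so the outputs are nested in the order of the ids.

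The gathering phase needs a separate technique to be fast. We arrange that only a constant number of the searches in an operation range over the history of the execution. All other searches take place in small, short-lived structures.

### Contributions

Throughout, $N\ge n$ bounds the number of updates or increments, and $L=\min\{n,\log N\}$. The algorithms are deterministic and wait-free, and do not need to know $N$.

First, we give a snapshot with $O(\log^2 n+L)$ steps per update and $O(L)$ per scan. This determines the step complexity of snapshots to be $\Theta(L)$ for all $N\ge n^{\log n}$.

Second, we show that its amortized cost is $O(\log^2 n)$ with no restriction on $N$. The previous bound was $O(\log^3 n)$ [13].

Third, the gathering phase, without AA, yields a counter with $O(\log n\log\log n+L)$ steps per increment and $O(L)$ per read. This is optimal for all $N\ge n^{\log\log n}$. Its amortized cost is $O(\log n\log\log n)$, compared with $O(\log^2 n)$ in [12].

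For polynomial $N$ we do not close the gaps entirely: a factor $\log n$ remains for snapshots, and a factor $\log\log n$ for counters. Like [5], we use registers large enough to hold whole views. The counter of [4] does not need large registers.

### Paper Organization

Section II defines the model and Section III reviews earlier results. Section IV presents the snapshot, and Section V bounds its amortized cost. Section VI presents the counter, and Section VII concludes.

## II. Model and Problem Definition

There are $n$ asynchronous processes with ids $0,\dots,n-1$, any number of which may crash. By adding idle processes, we assume $n=2^h$ with $h\ge2$. Processes communicate through atomic multi-writer registers, whose size and number are not restricted. A *step* is one read or write. Steps, invocations and responses occur at distinct positive times.

A *snapshot* supports Update($v$), which sets the caller's component to $v$, and Scan(), which returns all components. A *counter* supports Inc() and Get(), which returns the number of preceding increments. An implementation must satisfy two conditions:

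- *Termination:* Each operation ends after a bounded number of steps of its caller.
- *Linearizability:* In every finite execution, the completed operations and some pending ones can be ordered so that the responses obey the sequential specification. An operation that ends before another begins must come first in this order.

A *max register* supports WriteMax($v$) and ReadMax(), which returns the largest value written, initially 0. We use two published results.

**Fact 1** ([4]). There is a wait-free linearizable max register for the values $0,\dots,m-1$ with $O(\log m)$ steps per operation, for any number of processes.

**Fact 2** ([4], [7]). In every deterministic wait-free linearizable counter built from registers that supports $N$ increments, some operation takes $\Omega(\min\{n,\log N\})$ steps.

We treat the max registers of Fact 1 as atomic. Fact 2 also applies to snapshots, since each counter operation can be implemented by one snapshot operation.

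## III. Related Work

Afek et al. [1] gave a wait-free snapshot with quadratic step complexity. Attiya, Herlihy and Rachman [9] reduced snapshots to repeated lattice agreement, and our use of successive epochs follows their reduction. Attiya and Rachman [11] obtained $O(n\log n)$ steps with single-writer registers, and Inoue et al. [18] obtained $O(n)$ with multi-writer registers.

Aspnes, Attiya and Censor-Hillel [4] introduced max registers and built a counter from a tree of them. With Ellen [5], they obtained a snapshot by placing an atomically readable pair of max registers at every node. Its scans take $O(\log N)$ steps and its updates $O(\log n\log^2N)$. These two papers are the closest to ours.

For unrestricted executions, Aspnes and Censor-Hillel [6] gave a randomized snapshot with $O(\log^3 n)$ steps. Baig et al. gave deterministic amortized bounds of $O(\log^2 n)$ for counters [12] and $O(\log^3 n)$ for snapshots [13]. Logarithmic cost is possible with LL/SC [19], and also for a randomized counter that is not linearizable [3].

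Our AA subroutines are not new. The binary routine is a standard halving algorithm, as in Schenk [22]. Combining groups along a tree goes back to Attiya, Lynch and Shavit [10], and Attiya and Ellen [8] obtained polylogarithmic multidimensional AA. We prove the special case that we need. Choosing nested sets of inputs is known as barycentric agreement [17].

The gathering phase uses doubling search [14], double refresh [2], [19], round-robin helping [16], [6], and a square-root recursion in the style of [23]. Its new ingredient is the use of helping to limit the lifetime, and hence the search cost, of each recursive structure.

## IV. Atomic Snapshot Algorithm

An update has two phases. The *gathering phase* makes the update visible, although different processes may see incomparable sets of updates. The *approximation phase* turns these sets into a chain. Both phases are organized by clocks, which we describe first. All code is for process $p$.

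### A. Clocks

A clock (Alg. 1) records which *epochs* $0,1,2,\dots$ are *closed*. Epoch 0 is closed initially. For $e>0$, Tick($e$) may be called only when epoch $e-1$ is closed, so the closed epochs form a prefix. We write $E(t)$ for the largest closed epoch at time $t$, and $t_e$ for the time at which epoch $e$ closes.

**Algorithm 1: Clock**
```
shared: Closed[0] = 1; Closed[e] = 0 for e > 0; Last[0..n-1] = 0
local:  f = 0              // p's previous result on this clock

Tick(e):
   Last[p] := max(Last[p], e-1);  Closed[e] := 1

Now():
   lo := f
   for j := 0 to n-1 do
      hi := f + 2^j
      if Closed[hi] = 1 then lo := hi
      else
         while hi > lo+1 do
            mid := floor((lo+hi)/2)
            if Closed[mid] = 1 then lo := mid else hi := mid
         f := lo;  return f
   lo := max(lo, Last[0], ..., Last[n-1])
   f := lo + Closed[lo+1];  return f
```

### B. Gathering Phase

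A *board* has a set of *ports* and two operations. Post($i,\tau,x$) submits a positive integer *tag* $\tau$ and a *payload* $x$ at port $i$. Several processes may use the same port and tag with different payloads. Read() returns a *table*, which holds at most one pair $(\tau,x)$ per port. A table *covers* $(i,\tau)$ if it has a tag of at least $\tau$ at port $i$. We require:

- *Soundness:* Each entry returned by a Read was submitted at that port by a Post that began before the Read ended.
- *Completeness:* If a Post($i,\tau,\cdot$) ends before a Read begins, the result covers $(i,\tau)$.

The merge $\sqcup$ of two tables keeps the entry with the larger tag at each port, breaking ties arbitrarily.

A *hub* (Alg. 2) combines $b$ boards $C_0,\dots,C_{b-1}$, which have disjoint ports, into one board. It has a clock, and one *inner board* $I_s$ for each block of $b$ epochs. An inner board has ports $0,\dots,b-1$ and tags $1,\dots,b$.

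**Algorithm 2: Hub**
```
shared: a clock; View[0] = empty table; Target[.] = nil;
        inner boards I_0, I_1, ...

Read():
   return View[Now()]

Post(i, τ, x):
01 j := index of the child that owns port i
02 C_j.Post(i, τ, x)
03 g := Sync((i, τ, 1))
04 y := C_j.Read()
05 I_{floor(g/b)}.Post(j, 1 + (g mod b), y)
06 Sync((i, τ, 2))

Sync(key):
   e := Now()
   u := Target[key]
   if u = nil then Target[key] := e else e := u
   Run(e+1);  Run(e+2);  return e+2

Run(e):
   W := View[e-1] ⊔ C_{e mod b}.Read()
   foreach s in {floor(e/b)-1, floor(e/b)} with s >= 0 do
      foreach payload y in I_s.Read() do W := W ⊔ y
   View[e] := W;  Tick(e)
```

An entry can reach the hub in two ways. If few epochs pass during a Post, the entry arrives through the inner board. If more than $b$ pass, one of them has read the relevant child directly. A slow process therefore never repeats Line 05. The Target registers prevent processes with the same key from advancing the clock indefinitely.

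We define boards $J_a$, with $2^a$ ports and tags $1,\dots,2^a$, recursively.

- $J_1$ has one register for each of its four port–tag pairs. Post writes one of them. Read reads all four and keeps the highest tag found at each port.
- For $a\ge2$, $J_a$ has one *leaf* per port. The leaves are grouped under hubs with $2^{\lfloor a/2\rfloor}$ children each. These hubs are the $2^{\lceil a/2\rceil}$ children of a root hub. A hub with $2^c$ children uses copies of $J_c$ as its inner boards.

A leaf has an array Pay and a max register for $0,\dots,2^a$. Post writes $x$ to Pay[$\tau$] and then calls WriteMax($\tau$). Read obtains $\tau$ from ReadMax and returns $(\tau,\mathrm{Pay}[\tau])$, or the empty table if $\tau=0$.

The main board $G$ is built like $J_h$, except that its tags are unbounded and each leaf is a single register. Only process $p$ posts at port $p$ of $G$, and it uses increasing tags. We access $G$ through two procedures on sets:

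- Store($X$) adds $X$ to a local set $A_p$ and posts $A_p$ at port $p$ with the next tag.
- Collect() returns the union of the payloads in $G$.Read().

The clocks of the two levels of hubs in $G$ are called *outer clocks*, as are the clocks in Algs. 4 and 5 below. Clocks inside copies of $J_a$ are not outer.

### C. Approximation Phase

Procedure Order (Alg. 3) takes one input set $X_p$ from each participant $p$. It uses a complete binary tree whose leaves are the process ids, with an instance of binary AA at each internal node. A *ballot* is a probability vector $x$ indexed by ids, together with the input $X_i$ for every $i$ with $x_i>0$. A convex combination of two ballots carries the inputs of both.

**Algorithm 3: Procedure Order**
```
Order(X_p):
   x := unit vector at p, carrying X_p
   foreach proper ancestor v of leaf p, bottom-up, do
      c := 0 if p is in the left subtree of v, otherwise 1
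      Side[v][c] := x
      λ := |Approx(v, c) - c|
      if λ > 0 then x := (1-λ)·x + λ·Side[v][1-c]
   return the union of all X_i with x_i > (n-1-p)/n²

Approx(v, c):               // all flags are initially 0
   w := c
   for j := 0 to 3h-1 do
      k := w·2^j;  Flag[v][j][k] := 1
      if      Flag[v][j][k-1] = 1 then w := w - 2^(-j-1)
      else if Flag[v][j][k+1] = 1 then w := w + 2^(-j-1)
   return w
```

The snapshot (Alg. 4) uses a separate instance of Order in each epoch. An update is identified by its process, sequence number and value. The set Out[$e$][$p$] is *certified* if $p$ passes the test in Line 04 of Settle($e$). The initial set Out[0][0] is also certified. Scans use only certified sets.

**Algorithm 4: Atomic snapshot**
```
shared: board G; a clock; Out[0][0] = ∅;
        max registers Cand[e], Best[e] for the values 0..n-1

Update(v):
   Store({(p, next sequence number, v)})
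   e := Now();  Settle(e+1);  Settle(e+2)

Scan():
   e := Now();  Y := Out[e][Best[e].ReadMax()]
   return for each process the value of its latest update in Y,
          or the initial value if it has none

Settle(e):
01 X := Collect() ∪ Out[e-1][Cand[e-1].ReadMax()]
02 Out[e][p] := Order_e(X)
03 Cand[e].WriteMax(p)
04 if Now() < e then
05    Best[e].WriteMax(p);  Tick(e)
```

### D. Correctness

The lemmas are proved in Appendix A. We begin with the clocks.

**Lemma IV.1.** A call of Now during $[t,t']$ returns some $e$ with $E(t)\le e\le E(t')$. It takes $O(\min\{n,\log(2+e-f)\})$ steps, where $f$ is the caller's previous result on that clock, initially 0.

The next lemma shows that Sync advances the clock of a hub far enough, but not too far.

**Lemma IV.2.** In a hub:

(a) Every Run($e$) begins after $t_{e-1}$.

(b) If Sync($\kappa$) returns $g$, then $g$ is closed. Moreover, some call of Sync($\kappa$) began before $t_{g-1}$ and obtained $g-2$ from Now. We call it the *source* of the returning call.

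(c) The largest closed epoch is at most twice the number of distinct keys used.

**Lemma IV.3.** If the children and inner boards of a hub are sound and complete, so is the hub.

**Lemma IV.4.** $J_a$ is sound and complete. Its Read takes $O(a)$ steps and its Post takes $O(a\log(2a))$ steps.

We can now state what the gathering phase guarantees.

**Lemma IV.5.** The result of a Collect includes every set whose Store ended before the Collect began. It contains only elements of sets whose Store began before the Collect ended. Each procedure makes $O(1)$ calls to outer clocks. Apart from these calls, Store takes $O(\log n\log\log n)$ steps and Collect takes one.

We turn to the approximation phase.

**Lemma IV.6.** The outputs of Approx at a node lie in $[0,1]$ and differ by at most $n^{-3}$. If a call with input $c$ returns a value other than $c$, then a call with input $1-c$ has already begun at that node.

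**Lemma IV.7.** In an instance of Order, each output is the union of a nonempty collection of inputs already submitted. If $p<q$ both finish, the output of $p$ is a subset of the output of $q$.

It remains to relate different epochs.

**Lemma IV.8.** In Alg. 4:

(a) Once epoch $e$ is closed, Best[$e$] identifies a certified set that has been written.

(b) If Out[$e$][$p$] and Out[$e'$][$p'$] are certified and $(e,p)\le(e',p')$ lexicographically, then the first is a subset of the second.

**Lemma IV.9.** A set in Out contains only updates that began before it was written. When an update $U$ ends, there is a closed epoch $g$ such that every certified set of an epoch at least $g$ contains $U$.

The main theorem follows.

**Theorem IV.10.** Alg. 4 is a wait-free linearizable snapshot. In executions with at most $N\ge n$ updates, Update takes $O(\log^2 n+L)$ steps and Scan takes $O(L)$ steps.

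*Proof.*

**Termination.** A Store uses two keys at each of two hubs of $G$. By Lemma IV.2(c), the outer clocks of $G$ therefore sum to at most $8N$. The clock of Alg. 4 is at most $2N$, since an update ticks it at most twice. By Lemma IV.1, each call to an outer clock costs $O(L)$.

Every operation makes $O(1)$ such calls. The rest of a Scan costs $O(\log n)$. The rest of an Update costs $O(\log n\log\log n)$, plus two calls of Order at $O(h^2)$ steps each. Since $L\le n$, all these costs are bounded independently of $N$.

**Linearization order.** Fix a finite execution. By Lemma IV.8, the sets used by completed scans form a chain. Order these scans by inclusion of their sets, breaking ties by starting time. Insert each update that occurs in one of the sets just before the first scan that contains it. Append the other completed updates at the end. Updates inserted at the same place are ordered by starting time.

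**Real-time order.** Suppose that operation $A$ ends before operation $B$ begins.

- *Both are scans.* By Lemma IV.1, $B$ obtains an epoch at least as large as that of $A$. If the epochs are equal, $B$ reads an id from Best that is at least as large. By Lemma IV.8(b), its set includes the set of $A$.
- *$A$ is an update and $B$ a scan.* By Lemmas IV.1 and IV.9, the set of $B$ contains $A$.
- *$A$ is a scan and $B$ an update.* By Lemma IV.9, $B$ is absent from the set of $A$, and hence from the sets of all scans ordered before $A$.
- *Both are updates.* By Lemmas IV.8(a) and IV.9, some certified set $W$ written before $A$ ends contains $A$ and not $B$. A certified set containing $B$ is not a subset of $W$, so it includes $W$ and contains $A$.

In each case $A$ is ordered before $B$.

**Responses.** The updates ordered before a scan are exactly those in its set. The updates of one process are ordered by sequence number, so the scan returns the last preceding value of each component. ∎

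### E. Complexity Analysis

If $N\ge n^{\log n}$, then $\log^2n=O(L)$. Theorem IV.10 and Fact 2 then give the tight bound $\Theta(L)$ on the worst-case cost of an operation. For polynomial $N$, updates take $O(\log^2n)$ steps and scans take $O(\log n)$.

Every shared set that contains an update also contains the earlier updates of the same process. It can thus be represented by $n$ sequence numbers and values. Tables are nested along the recursion, but the product of their sizes is polynomial in $n$, because the parameter $a$ is halved at each level. A register therefore holds polynomially many values and integers. Registers are not recycled.

## V. Amortized Cost in Long Executions

The bound of Theorem IV.10 becomes linear when $N$ is exponential, as it must. Expensive operations are nevertheless rare. A process resumes each clock search from its previous result, so it never pays twice for the same advance of a clock. The proof of the following theorem is in Appendix B.

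**Theorem V.1.** Every execution of Alg. 4 in which $u$ updates and $s$ scans begin has $O(u\log^2n+s\log n)$ steps.

## VI. Near-Optimal Counter

A counter reveals only the size of a set of increments. The sets need not be nested, so the approximation phase can be omitted.

One precaution is needed. A Collect may see a pending increment that a later Collect misses. In Alg. 5, a process therefore stores the set it has collected before publishing its size. The size is published as a quotient and a remainder modulo $n$.

**Algorithm 5: Counter**
```
shared: board G; a clock; max registers Low[e] for the values 0..n-1

Inc():
   Store({(p, next sequence number)})
   W := Collect();  Store(W)
   e := floor(|W|/n)
   Low[e].WriteMax(|W| mod n);  Tick(e)

Get():
   e := Now();  return e·n + Low[e].ReadMax()
```

### A. Correctness

Let $M(t)$ be $nE(t)$ plus the value of Low[$E(t)$] at time $t$, so that $M(0)=0$. The following lemma is proved in Appendix C.

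**Lemma VI.1.** Every Tick in Alg. 5 meets its precondition, and:

(a) $M$ is nondecreasing, and $M(t)$ is at most the number of increments begun by $t$.

(b) If $k$ increments begin after $t$ and end by $t'\ge t$, then $M(t')\ge M(t)+k$.

(c) A Get during $[t,t']$ returns a value between $M(t)$ and $M(t')$.

**Theorem VI.2.** Alg. 5 is a wait-free linearizable counter.

*Proof.*

**Termination.** Each operation makes a constant number of calls to wait-free procedures.

**Linearizability.** Fix a finite execution. For each $k$ from 1 to the final value of $M$, let $r_k$ be the first time at which $M\ge k$. We use the earliest-deadline rule. In increasing order of $k$, assign $k$ to the unassigned increment that ends earliest among those begun by $r_k$. Pending increments are taken to end at infinity. A candidate exists by Lemma VI.1(a).

We claim that an increment $I$ ending at time $t'$ receives a number at most $M(t')$. Suppose it does not. Let $k\le M(t')$ be the largest number assigned to an increment ending after $t'$, and put $t=r_k$. If there is none, put $k=t=0$.

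By the assignment rule, $I$ and the increments numbered $k+1,\dots,M(t')$ all begin after $t$. Otherwise one of them would have been preferred for $k$. If $k<M(t')$, it follows that $r_{k+1}>t$, so $M(t)=k$. If $k=M(t')$, then $M(t)=k$ by monotonicity. We have found $M(t')-M(t)+1$ increments that begin after $t$ and end by $t'$, contradicting Lemma VI.1(b).

Thus every completed increment is numbered, and $r_k$ lies in the interval of increment $k$. Linearize that increment at $r_k$, breaking ties by $k$. Linearize a Get that returns $k$ at its start if $M=k$ at that time, and otherwise immediately after increment $k$. By Lemma VI.1(c), this point lies in the interval of the Get. Exactly $k$ increments precede it. ∎

### B. Complexity Analysis

With at most $N$ increments there are at most $2N$ Stores, so the outer clocks sum to $O(N)$. By Lemmas IV.1 and IV.5, Inc takes $O(\log n\log\log n+L)$ steps and Get takes $O(L)$. By Fact 2, this is optimal for $N\ge n^{\log\log n}$. Since $L\ge\log n$, it is within a factor $O(\log\log n)$ of optimal for every $N\ge n$.

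The calculation in Appendix B also applies. An execution with $u$ increments and $s$ reads has $O(u\log n\log\log n+s\log n)$ steps.

## VII. Conclusions

We have shown that the length of an execution contributes only an additive term to the cost of snapshots and counters, and that this term matches the known lower bound. For snapshots, a spacing between thresholds turns approximate agreement into exactly nested views, much as it produces ordered names in renaming.

For polynomially many updates, the only part of our snapshot that exceeds $O(\log n\log\log n)$ steps is approximate agreement on a probability vector. Any faster algorithm for that task, carrying the inputs along with the weights, would give a faster snapshot. It also remains open whether the factor $\log\log n$ for counters can be removed, and whether the counter bound is attainable with small registers.

## Appendix A

*Proof of Lemma IV.1.* The variable lo and all entries of Last always name closed epochs. The result is therefore closed, so $e\le E(t')$.

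Suppose the call returns in iteration $j$. It has read Closed[$e+1$] $=0$, so $e\ge E(t)$. It takes $O(j+1)$ steps, with $j<n$ and $e-f\ge\lfloor2^{j-1}\rfloor$.

Otherwise it takes $O(n)$ steps and $e-f\ge2^{n-1}$. If $E(t)>0$, the process that closed $E(t)$ had first raised its entry of Last to at least $E(t)-1$, and these entries never decrease. Hence lo $\ge E(t)-1$ after Last is read. In case of equality, the final read finds Closed[lo+1] set. So $e\ge E(t)$ in this case too. ∎

*Proof of Lemma IV.2.* The value $e$ used by Sync($\kappa$) was returned by Now, either in this call or in the call that wrote it to Target[$\kappa$]. Thus $e$ is closed before Run($e+1$) begins. Each Run returns with its own epoch closed. This gives (a) and the first claim of (b).

By Lemma IV.1, epoch $e+1=g-1$ was not closed when that call of Now began. This completes (b).

For (c), let $T$ be the time of the first write to Target[$\kappa$]. A call that finds this register empty has finished Now before $T$. So every value $e$ used with $\kappa$ is at most $E(T)$. Every Run for $\kappa$ begins after $T$, because its caller has either written Target[$\kappa$] or found it nonempty. These Runs can therefore be the first to close only the epochs $E(T)+1$ and $E(T)+2$. ∎

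*Proof of Lemma IV.3.* View[$e$] is written before epoch $e$ closes, and is read only afterwards. Each of its entries comes from View[$e-1$] or from a completed Read of a child. In the second case it arrives either directly or, by soundness of the inner boards, through Lines 04–05. Soundness of the hub follows by induction on $e$.

For completeness, consider a completed Post($i,\tau,\cdot$) whose Line 06 returned $g^*$. Let $P$ be the Post that contains the source of this Sync. The key shows that $P$ has the same $i$ and $\tau$, and thus the same child $j$. Let $g$ be the result of Line 03 in $P$. By Lemmas IV.1 and IV.2(b), $P$ finished Line 05 before $t_{g^*-1}$, and $g\le g^*-2$.

The source of the first Sync of $P$ was preceded by a completed $C_j$.Post($i,\tau,\cdot$), and it began before $t_{g-1}$. Consequently:

$$\text{every Read of } C_j \text{ that begins after } t_g \text{ covers } (i,\tau). \tag{1}$$

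We find an epoch $e\le g^*$ such that *every* table written to View[$e$] covers $(i,\tau)$.

*Case 1: $g^*>g+b$.* Choose $e\in\{g+1,\dots,g+b\}$ with $e\equiv j\pmod b$. Every Run($e$) begins after $t_{e-1}\ge t_g$ and reads $C_j$, so (1) applies.

*Case 2: $g^*\le g+b$.* Choose $e=g^*$ and let $s=\lfloor g/b\rfloor$. Then $s$ is $\lfloor e/b\rfloor$ or $\lfloor e/b\rfloor-1$. Every Run($e$) thus reads $I_s$, and does so after $P$ finished Line 05. By completeness of $I_s$, it obtains an entry at port $j$ with tag at least $1+(g\bmod b)$. By soundness of $I_s$, this entry was submitted by a Post whose Line 03 returned some $g'\ge g$. Its payload is the result of a Read of $C_j$ that began after $t_{g'}\ge t_g$, so (1) applies.

Every Run merges a table of the preceding epoch, and merging preserves coverage. By induction, all tables written for epochs at least $e$ cover $(i,\tau)$. A Read that begins after the completed Post obtains an epoch at least $g^*\ge e$. ∎

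*Proof of Lemma IV.4.* The leaves and $J_1$ are sound and complete by construction. Lemma IV.3 and induction give the same for $J_a$.

A hub on either level of $J_a$ uses at most $2\cdot4^a$ keys. By Lemmas IV.2(c) and IV.1, its clock operations take $O(a)$ steps. A Read of a hub is one call of Now and one register read. So Reads of $J_a$, of its hubs and of their inner boards take $O(a)$ steps. By Fact 1, so do the operations on its leaves.

Run calls no Post, so Run and Sync take $O(a)$ steps. A Post on $J_a$ passes through two hubs and calls exactly one inner Post in each. Its cost $T(a)$ therefore satisfies

$$T(a)\le T(\lceil a/2\rceil)+T(\lfloor a/2\rfloor)+O(a),\qquad T(1)=1.$$

The recursion has depth $\lceil\log a\rceil$, and each level costs $O(a)$. ∎

*Proof of Lemma IV.5.* Each leaf of $G$ has one writer, whose tags increase, so it is sound and complete. By Lemmas IV.3 and IV.4, so is $G$. The payloads at a port grow with their tags, which gives the two claims about the result of Collect.

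Collect is one Read of the root hub. Store consists of two inner Posts and a constant number of inner Reads, calls to outer clocks and register accesses. Lemma IV.4 with $a\le h$ gives the cost. ∎

*Proof of Lemma IV.6.* We show by induction that the values held after $j$ iterations lie in a set of two consecutive multiples of $2^{-j}$ in $[0,1]$. This holds for $j=0$.

Consider iteration $j$. If only one value enters it, no value changes. Otherwise let $\alpha$ be the value of the first process to write a flag in this iteration, and let $\beta$ be the other value. Every process writes before it reads. So a process holding $\beta$ sees the flag of $\alpha$ and moves to $(\alpha+\beta)/2$. A process holding $\alpha$ keeps it or moves to the same midpoint. This proves the induction step. After $3h$ iterations the values differ by at most $2^{-3h}=n^{-3}$.

As long as only input $c$ has been submitted, no process sees a neighbouring flag, and all values remain $c$. This gives the last claim. ∎

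*Proof of Lemma IV.7.* If $\lambda>0$, Lemma IV.6 shows that a process from the other side has called Approx, so it has already written Side[$v$][$1-c$]. The ballot with which a process leaves $v$ is thus a well-defined probability vector, supported on participants below $v$. If Approx returned $w$, this ballot gives total weight $1-w$ to the left child and $w$ to the right child.

We claim that two ballots $x,x'$ leaving a node of height $d$ differ by at most $d\,n^{-3}$ in each coordinate. A leaf has only one ballot. At an internal node, fix an id $i$ below one of its children, and let $\mu,\mu'$ be the weights given to that child. By Lemma IV.6, $|\mu-\mu'|\le n^{-3}$.

If either weight is zero, then $x_i,x'_i\in[0,n^{-3}]$. Otherwise $x_i=\mu y_i$ and $x'_i=\mu' y'_i$, where $y,y'$ are ballots leaving the child. Hence

$$|x_i-x'_i|\le|\mu-\mu'|+|y_i-y'_i|\le d\,n^{-3}.$$

At the root the difference is at most $h\,n^{-3}\le n^{-2}$.

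Let $x^p$ be the final ballot of $p$. Its threshold $(n-1-p)/n^2$ lies in $[0,1/n)$, and some coordinate of $x^p$ is at least $1/n$. So $p$ selects at least one id, and its ballot carries the input of every id it selects. Finally, if $p<q$ and $p$ selects $i$, then

$$x^q_i\ \ge\ x^p_i-\frac1{n^2}\ >\ \frac{n-2-p}{n^2}\ \ge\ \frac{n-1-q}{n^2},$$

so $q$ selects $i$ as well. ∎

*Proof of Lemma IV.8.* Settle($e$) returns with epoch $e$ closed, whichever way its test goes. Hence it is called only after $t_{e-1}$. By Lemma IV.1, each process calls it at most once for each $e$, so Lemma IV.7 applies to every instance of Order.

The process that closes an epoch $e\ge1$ has already written its id to Cand[$e$] and Best[$e$]. From then on, both max registers hold ids that were actually written to them. A process writes Out before Cand, and writes Best only if its set is certified. This proves (a), and also shows that Line 01 reads a set that has been written. Epoch 0 is covered by the initialization.

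For (b), the case $e=e'$ follows from Lemma IV.7, and the case $e=0$ is trivial. Let $e\ge1$ and $e'=e+1$. Since $p$ passed the test, Lemma IV.1 shows that it finished Line 03 before $t_e$. Every Settle($e+1$) begins after $t_e$, so it reads an id $q\ge p$ from Cand[$e$]. Its input includes Out[$e$][$q$], which includes Out[$e$][$p$] by Lemma IV.7. Every output of epoch $e+1$ includes one of these inputs.

For $e'>e+1$, each intermediate epoch is closed and has a certified set by (a). The claim follows by transitivity. ∎

*Proof of Lemma IV.9.* The first claim follows from Lemmas IV.5 and IV.7 by induction on the epoch.

Suppose that $U$ obtains $e$ from Now after its Store, and let $g=e+2$. Epoch $g$ is closed when $U$ ends. By Lemma IV.1, the Store ended before $t_{e+1}$. Every Settle($g$) begins after $t_{e+1}$, so its Collect contains $U$. All inputs of epoch $g$, and hence all its outputs, contain $U$. Lemma IV.8 extends this to the certified sets of later epochs. ∎

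## Appendix B

*Proof of Theorem V.1.* Apart from calls of Now on outer clocks, the execution has $O(u\log^2n+s\log n)$ steps. There are at most $Q=c(u+s)$ such calls, for an integer constant $c$. We may let the pending calls finish, since this only adds steps and changes no clock.

For each call, let $\Delta$ be its result minus the caller's previous result on the same clock. For one process and one clock, these differences sum to at most the final value of the clock. As in Theorem IV.10, the final values of all outer clocks sum to $O(u)$. Hence $\sum\Delta=O(nu)$.

Pad the list of differences with zeros to length $Q$. By concavity,

$$\sum\log(2+\Delta)\ \le\ Q\log\Bigl(2+\frac{O(nu)}{Q}\Bigr)=O\bigl((u+s)\log n\bigr).$$

By Lemma IV.1, this bounds the total cost of the calls up to a constant factor. ∎

## Appendix C

*Proof of Lemma VI.1.* We prove (a)–(c) for any prefix of the execution in which all Ticks meet their precondition. We then show that the next Tick meets it too.

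(a) The clock and each Low[$e$] are nondecreasing, and Low[$e$] $<n$, so $M$ is nondecreasing. A process writes Low[$e$] before calling Tick($e$). So if $M(t)>0$, then $M(t)=|W_0|$ for a set $W_0$ that some increment had collected and finished storing by time $t$. If $M(t)=0$, put $W_0=\emptyset$. By Lemma IV.5 and induction on time, a collected set contains only increments that have begun. This proves (a).

(b) Assume $k\ge1$. None of the $k$ increments belongs to $W_0$. Consider the one whose first Store ends last. By Lemma IV.5, its collected set $W$ includes $W_0$ and all $k$ increments. When it ends, its WriteMax and Tick have ensured that $M\ge|W|\ge M(t)+k$.

(c) The Get obtains an epoch $e$ with $E(t)\le e\le E(t')$, and reads Low[$e$] during $[t,t']$. If $e>E(t)$, its result exceeds $M(t)$. If $e=E(t)$, its result is at least $M(t)$ because Low[$e$] is nondecreasing. The upper bound is symmetric.

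Finally, suppose that Tick($\lfloor|W|/n\rfloor$) is about to be called at time $t$. At most $n$ increments are pending. By (b), applied from time 0, at most $M(t)$ have ended. Hence

$$|W|\le M(t)+n<(E(t)+2)\,n.$$

So $\lfloor|W|/n\rfloor\le E(t)+1$, which is the precondition. ∎
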